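# Lower Bounds for Symbolic QBF Proofs with Reordering

Claude

*Autonomous unpublished manuscript*

## Abstract

Symbolic solvers for quantified Boolean formulas (QBFs) reason with ordered binary decision diagrams (OBDDs). In 2021, Mengel and Slivovsky formalised this reasoning as a proof system and proved an exponential lower bound for proofs that keep a single variable order. They asked whether lower bounds can still be shown when the order may change.

We show that they can. We give explicit QBFs of size $N$ whose refutations have size $2^{\Omega(N)}$, even if every line has its own order and all propositional reasoning is free. The bound also holds for free BDDs, sentential decision diagrams and deterministic structured DNNFs, and a variant holds for read-$k$ branching programs. A second method gives an exponential lower bound for QBFs with only one universal variable. It rests on a lower bound for decision lists of OBDDs in arbitrary orders.

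## 1 Introduction

Proofs whose lines are OBDDs were introduced by Atserias, Kolaitis and Vardi [AKV04], and Pan and Vardi [PV04] built a QBF solver on the same data structure. Mengel and Slivovsky [MS21] defined the corresponding QBF proof system, which adds universal reduction to conjunction, projection and entailment. It has short refutations of several formulas that are hard for resolution-based QBF systems. They also proved an exponential lower bound, under the assumption that all OBDDs in the proof respect one order.

OBDD libraries change the order dynamically, and [MS21] leaves open whether lower bounds hold in that setting. Their proof turns a refutation into a decision list of combinatorial rectangles and then applies a bound of Impagliazzo and Williams [IW10]. That bound needs all rectangles to share one partition of the variables, which reordering destroys. Propositional proof complexity offers no ready substitute: superpolynomial bounds for OBDD proofs with weakening and reordering are a well-known problem there [BIKRS21, BM26].

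The main contribution of this paper is an answer to the question of Mengel and Slivovsky. We prove the following bounds, in which every line may use its own order or vtree.

| Lines | Universal variables | Formula size | Lower bound | |
|---|---|---|---|---|
| OBDD, FBDD, decision-DNNF, SDD, d-SDNNF | $\Theta(n)$ | $O(n)$ | $2^{\Omega(n)}$ | Theorem 7 |
| read-$k$ branching programs | $m$ | $m^2 2^{O(k)}$ | $2^{\Omega(m/(k^2 4^k))}$ | Theorem 8 |
| OBDD, SDD | $1$ | $O(n^4)$ | $2^{\Omega(n^{1/3})}$ | Theorem 13 |

The first bound is optimal up to the constant in the exponent. All three count only the lines to which universal reduction is applied, so they persist in the presence of an NP oracle in the sense of [BHP20]. To our knowledge, no superpolynomial bound was known for OBDD-based QBF proofs with reordering.

**Technical contributions.** Our first method uses QBFs in which the universal player has a unique winning answer $F(a)$ to each first move $a$. By round-based strategy extraction [BBCP20], some line is falsified by this answer and by no other. The same observation underlies the size-cost-capacity theorem of Beyersdorff, Blinkhorn and Hinde [BBH19], which counts the answers a line can produce. For an OBDD that number can be exponential. We instead bound the probability that the answer is correct. If a rectangle contains only one falsifying answer, then each side of its partition can compute its share of that answer alone. This argument treats each line separately, so no common partition is needed (Section 4).

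Our second method handles one universal variable (Section 5.3). It keeps the row and column deletion of [IW10], but performs it on a random bipartition unrelated to the orders in the proof. Every order has a cut that is imbalanced with respect to this bipartition, and the imbalance makes deletion cheap. Random imbalance is an idea from lower bounds for multilinear formulas and sums of algebraic branching programs [Raz09, RR20, CKSS24].

The first method also yields two separations:

- Reordering can shorten QBF refutations exponentially, even with free propositional reasoning (Section 6.1).
- OBDD refutations with reordering do not polynomially simulate SDD refutations over a single vtree (Section 6.2).

## 2 Preliminaries

**Boolean functions.** We identify a Boolean function with its set of satisfying assignments. Let $(A,B)$ be a partition of its variables. An *$(A,B)$-rectangle* is a set $P\times Q$ with $P\subseteq\{0,1\}^A$ and $Q\subseteq\{0,1\}^B$. The *rank across* $(A,B)$ is the real rank of the table of values with rows $\{0,1\}^A$ and columns $\{0,1\}^B$. For a set $X$ of variables, the partition is *$X$-balanced* if each side contains at least $|X|/3$ variables of $X$. Logarithms are binary.

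**Graphs.** For suitable constants $d$ and $\eta>0$ there is an explicit infinite family of $d$-regular graphs in which every set containing between a third and two thirds of the $n$ vertices has at least $\eta n$ outgoing edges [HLW06]. We call these graphs *expanders*. The *cutwidth* $\mathrm{cw}(G)$ is the minimum, over all vertex orders, of the largest number of edges leaving a prefix.

**Representation formats.** A *DNNF* is a circuit with binary $\land$- and $\lor$-gates over literals and constants, in which the two inputs of each $\land$-gate share no variable. Its size is its number of gates, including leaves. It is *deterministic* if no assignment satisfies both inputs of an $\lor$-gate.

A *vtree* is a full binary tree whose leaves are the variables. Each node induces a partition, namely the variables below it and the rest. If $|X|\ge2$, some node induces an $X$-balanced partition. A DNNF is *structured* (an *SDNNF*) if it respects a vtree: for each $\land$-gate there is a node whose two subtrees contain the variables of the two inputs. Deterministic SDNNFs are called *d-SDNNFs*.

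We use the following standard facts about OBDDs, free BDDs (FBDDs), decision-DNNFs and sentential decision diagrams (SDDs) [Dar11].

- OBDDs and SDDs are d-SDNNFs. In the vtree of an OBDD, every suffix of the order is the variable set of a node.
- If $f$ has size $s$ in one of these four formats, then $\neg f$ has a DNNF of size $O(s)$. For OBDDs and SDDs this DNNF respects the same vtree.
- Fixing variables does not increase the size in any of our formats.

**Lemma 1** ([PD10, BCMS16]). *Let $X$ be a set of at least two variables of $f$.*

1. *If $f$ has a DNNF of size $s$, then $f$ is a union of at most $2s+1$ rectangles, each over its own $X$-balanced partition.*
2. *If $f$ has an SDNNF of size $s$ and $(A,B)$ is induced by a node of its vtree, then $f$ is a union of $O(s)$ $(A,B)$-rectangles. For a d-SDNNF they can be chosen disjoint.*

The first part is usually stated with $X$ the set of all variables, so we prove it in the appendix.

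## 3 QBF proof systems based on decision diagrams

All our QBFs have the form $\Phi=\exists X\,\forall U\,\exists T.\ \varphi$, where $\varphi$ is a CNF and $U\neq\emptyset$. A *refutation* of $\Phi$ is a sequence $L_1,\dots,L_\ell$ of represented Boolean functions with $L_\ell\equiv0$, in which every line is obtained by one of two rules.

- **Inference.** $\varphi\land L_1\land\dots\land L_{i-1}\models L_i$.
- **Reduction ($\forall$).** $L_i\equiv L_j|_{u=c}$, where $j<i$, $u\in U$, $c\in\{0,1\}$, and $L_j$ does not depend on $T$.

We call a line $L_j$ used in a reduction a *premise*. By fixing $T$ arbitrarily, we regard premises as functions of $X\cup U$. The *reduction size* of a refutation is the total size of its premises. Lines may use different orders or vtrees. If they all use the same one, the refutation is *uniform*.

Introducing a clause, conjunction, projection, entailment and reordering are all special cases of inference. Lower bounds on reduction size therefore apply to the system of [MS21] extended by reordering. They also apply to the SDD and d-SDNNF systems of Berkholz and Micun [BM26] extended by reduction.

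For upper bounds we use only syntactic rules. The system $\mathfrak C(\land,\exists,\forall)$ has lines in the format $\mathfrak C$ over one order or vtree. It may introduce clauses, conjoin two lines, project a variable, and reduce the innermost variable of a line if that variable is universal. The system $\mathfrak C(\land,\exists,r,\forall)$ may also reorder a line.

**Definition 2.** The QBF $\Phi$ *encodes* $F\colon\{0,1\}^X\to\{0,1\}^U$ if, for all $a$ and $b$, the formula $\varphi(a,b,\cdot)$ is satisfiable exactly when $b\ne F(a)$. A function $L$ on $X\cup U$ *isolates* $a$ if $F(a)$ is the one and only $b$ with $L(a,b)=0$.

A QBF that encodes a function is false. Any circuit of size $s$ for $F$ gives an encoding QBF of size $O(s+|U|)$. Put into $T$ a variable for each gate, with its defining clauses, and a variable $t_j$ for each output $g_j$. Then add $\bigvee_j t_j$ and the clauses for $t_j\to(u_j\ne g_j)$.

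**Lemma 3.** *Let $\Phi$ encode $F$, fix a refutation of $\Phi$, and let $a\in\{0,1\}^X$. Some reduction step has a premise $L$ with $L(a,\cdot)\not\equiv1$, and the premise of the first such step isolates $a$.*

*Proof.* Consider all lines before the first such step, or all lines if there is no such step. By induction, each of them is true on every model of $\varphi$ that extends $a$. Inference preserves this property, and the conclusion of each earlier reduction is true on all extensions of $a$.

Every pair $(a,b)$ with $b\ne F(a)$ extends to a model of $\varphi$. Hence $L_\ell\equiv0$ is not among these lines, and the step exists. Its premise $L$ is among these lines and does not depend on $T$, so $L(a,b)=1$ for all $b\neq F(a)$. As $L(a,\cdot)\not\equiv1$, we get $L(a,F(a))=0$. ∎

## 4 From guessing probabilities to proof size

By Lemma 3, it suffices to show that a small line isolates few assignments. Fix $F$ and a distribution $\mu$ on $\{0,1\}^X$. For $A\subseteq X\cup U$ define

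$$\mathrm{guess}(A)=\max_\sigma\ \Pr_{a\sim\mu}\big[\,F(a)|_{U\cap A}=\sigma(a|_{X\cap A})\,\big],$$

where $\sigma$ ranges over all functions. For a partition $(A,B)$ of $X\cup U$, let $\mathrm{guess}(A,B)=\min\{\mathrm{guess}(A),\mathrm{guess}(B)\}$. Let $\mathrm{iso}(L)$ be the probability that $L$ isolates $a\sim\mu$.

**Lemma 4.** *Let $L$ be a function on $X\cup U$.*

1. *If $\neg L$ is a union of rectangles $R_1,\dots,R_r$, where $R_i$ has partition $(A_i,B_i)$, then $\mathrm{iso}(L)\le\sum_i\mathrm{guess}(A_i,B_i)$.*
2. *If $\neg L$ has rank $r$ across $(A,B)$, then $\mathrm{iso}(L)\le r\cdot\mathrm{guess}(A,B)$.*

*Proof.* (1) Let $R=P\times Q$ be one of the rectangles, with partition $(A,B)$. For $\alpha\in\{0,1\}^{X\cap A}$, let $\sigma(\alpha)$ be some $\beta\in\{0,1\}^{U\cap A}$ with $(\alpha,\beta)\in P$, and arbitrary if there is none.

Suppose that $L$ isolates $a$ and $(a,F(a))\in R$. Replace the $A$-part of $F(a)$ by $\sigma(a|_{X\cap A})$. The resulting point still lies in $R$, so it falsifies $L$. By isolation the replacement changed nothing, that is, $F(a)|_{U\cap A}=\sigma(a|_{X\cap A})$. Such $a$ therefore have probability at most $\mathrm{guess}(A)$, and by symmetry at most $\mathrm{guess}(B)$. For each isolated $a$ the point $(a,F(a))$ lies in some $R_i$, so the claim follows by summing.

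(2) Fix $\alpha\in\{0,1\}^{X\cap A}$. Let $\beta_1,\dots,\beta_q$ be the distinct values of $F(a)|_{U\cap A}$ over the isolated $a$ that extend $\alpha$, and let $a^i$ be a witness for $\beta_i$. In the matrix of $\neg L$, take the rows $(\alpha,\beta_j)$ and the columns $(a^i,F(a^i))|_B$.

The entry in position $(j,i)$ is $\neg L(a^i,b)$, where $b$ is $F(a^i)$ with its $A$-part replaced by $\beta_j$. By isolation this entry is $1$ exactly if $i=j$. So the matrix contains a $q\times q$ identity matrix, and $q\le r$. Thus there are $r$ functions $\sigma$ such that, on every isolated $a$, one of them guesses correctly. This gives $\mathrm{iso}(L)\le r\cdot\mathrm{guess}(A)$, and the same holds for $B$. ∎

**Theorem 5.** *Let $\Phi$ encode $F$, let $|X|\ge2$, and let $\varepsilon>0$. A refutation of $\Phi$ has reduction size $\Omega(1/\varepsilon)$ if each premise $L$ satisfies one of the following conditions.*

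1. *$L$ is given by a DNNF for $\neg L$, and $\mathrm{guess}(A,B)\le\varepsilon$ for all $X$-balanced partitions.*
2. *$L$ is a d-SDNNF, and some node of its vtree induces a partition with $\mathrm{guess}(A,B)\le\varepsilon$.*

*Proof.* Let $L$ be a premise of size $s$. In the first case, Lemmas 1(1) and 4(1) give $\mathrm{iso}(L)=O(s\varepsilon)$. In the second case, Lemma 1(2) shows that $L$, and hence $\neg L=1-L$, has rank $O(s)$ across $(A,B)$. Lemma 4(2) then gives the same bound. By Lemma 3, the values $\mathrm{iso}(L)$ sum to at least $1$ over all premises. ∎

## 5 Lower bounds

### 5.1 Linear-size QBFs need refutations of size $2^{\Omega(n)}$

We use a graph version of the equality formulas of [BBH19]. For a graph $G=(V,E)$, let $X=\{x_v\}_{v\in V}$, $U=\{u_e\}_{e\in E}$ and $T=\{t_e\}_{e\in E}$, and define

$$\Phi_G=\exists X\,\forall U\,\exists T.\ \Big(\bigvee_{e\in E}t_e\Big)\land\bigwedge_{e=\{v,w\}\in E}\big(t_e\to(u_e\neq x_v\oplus x_w)\big).$$

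Each implication is written as four clauses. The QBF encodes the map with $F(a)_{\{v,w\}}=a_v\oplus a_w$. Let $\mu$ be uniform.

**Lemma 6.** *Let $G$ have maximum degree $d$, and let $(A,B)$ be a partition of $X\cup U$ that separates the endpoints of $c$ edges. Then $\mathrm{guess}(A,B)\le2^{-c/(2d)}$.*

*Proof.* One side, say $A$, contains $u_e$ for at least $c/2$ of these edges. Those edges have at least $c/(2d)$ distinct endpoints in $B$. The values of these endpoints are uniform and independent of $a|_{X\cap A}$. They can be computed from $a|_{X\cap A}$ and $F(a)|_{U\cap A}$, which gives the bound. ∎

In an $n$-vertex expander, every $X$-balanced partition separates the endpoints of at least $\eta n$ edges. Theorem 5 with $\varepsilon=2^{-\eta n/(2d)}$ now gives our main result.

**Theorem 7.** *For expanders $G$ on $n$ vertices, the false QBF $\Phi_G$ has size $O(n)$. Every refutation of $\Phi_G$ whose premises are OBDDs, FBDDs, decision-DNNFs, SDDs or d-SDNNFs, over arbitrary and varying orders and vtrees, has reduction size $2^{\Omega(n)}$.*

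### 5.2 Reading each variable $k$ times does not suffice

A *nondeterministic read-$k$ branching program* is an acyclic directed graph with a source and a different sink. Its edges are unlabelled or labelled by literals, and each variable occurs at most $k$ times on each source-sink path. It accepts an assignment if all labels on some source-sink path are true. Its size is the number of nodes plus the number of edges.

We allow a premise $L$ to be given by such a program for $\neg L$. This covers deterministic read-$k$ programs, and in particular Boolean combinations of $k$ OBDDs in different orders.

**Theorem 8.** *For all $k\ge1$ and $m\ge2k$ there is an explicit false QBF with $m$ universal variables and size $m^22^{O(k)}$ such that every refutation with premises of this form has reduction size at least $\frac12\cdot2^{m/(8k^24^k)}$.*

*Proof.* Let $\gamma=4^{-k}/2$. Naor and Naor [NN93] construct a matrix $H\in\mathbb F_2^{m\times n}$ with $n=m\cdot(1/\gamma)^{O(1)}$ such that $yH$ has weight at least $(1/2-\gamma/4)n$ for every $y\ne0$. In particular $n\ge m$. Our QBF encodes $F(a)=Ha$, and $\mu$ is uniform.

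*Rank of submatrices.* Let $X'\subseteq X$ with $|X'|\ge\gamma n$. Suppose that the vectors $y$ for which $yH$ vanishes on $X'$ form a space of dimension $\delta$. The average weight of $yH$ over this space is at most $(1-\gamma)n/2$ and at least $(1-2^{-\delta})(1/2-\gamma/4)n$. Hence $2^{-\delta}\ge\gamma/2$, so the columns in $X'$ have rank at least $m-2k-2$.

*Traces.* We decompose the program for $\neg L$ as in [BRS93]. Let it have size $s$. Give each variable of $U$ weight $1/m$ and each variable of $X$ weight $1/n$. Let $V(p,q)$ be the set of variables occurring on some path from $p$ to $q$.

Along a source-sink path, let $p_0$ be the source. Let $p_i$ be the first node after $p_{i-1}$ for which $V(p_{i-1},p_i)$ has weight above $1/(2k)$, or the sink if there is none. Stop on reaching the sink $p_r$. Let $e_i=(q_i,p_i)$ be the edge by which the path enters $p_i$, and call $(e_1,\dots,e_r)$ the *trace* of the path.

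A variable lies in at most $k$ of the sets $V(p_{i-1},p_i)$, since otherwise we could concatenate paths into one that reads it more than $k$ times. The total weight is $2$, so $r\le4k^2$. There are thus at most $s^{4k^2}$ traces.

Fix a trace. Its *pieces* are the sets $V(p_{i-1},q_i)$ and the variable sets of the edges $e_i$. Each piece has weight at most $1/(2k)$. By the same concatenation argument, each variable lies in at most $k$ pieces. Let $R\subseteq\neg L$ be the set of assignments accepted along some path through $e_1,\dots,e_r$. Membership in $R$ is a conjunction of one condition per piece, each depending only on the variables of that piece.

*Separating $U$ from $X$.* Each $u\in U$ shares a piece with at most $k\cdot n/(2k)=n/2$ variables of $X$. Colour the pieces red or blue, independently and uniformly. Let $U'$ consist of the variables of $U$ that lie in no blue piece, and $X'$ of the variables of $X$ that lie in no red piece.

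A pair $(u,x)$ that shares no piece belongs to $U'\times X'$ with probability at least $4^{-k}$. So some colouring has $|U'|\,|X'|\ge\gamma mn$, and hence $|U'|\ge\gamma m$ and $|X'|\ge\gamma n$.

*Counting.* Fix the variables in $X\setminus X'$. Let $a,a'$ be isolated extensions such that $(a,b)$ and $(a',b')$ lie in $R$, where $b=Ha$ and $b'=Ha'$. Suppose that $b$ and $b'$ agree outside $U'$. Then $(a,b')$ agrees with $(a',b')$ on all red pieces and with $(a,b)$ on all blue pieces. So $(a,b')\in R$, and isolation gives $b'=b$.

Consequently $Ha$ takes at most $2^{m-\gamma m}$ values on the isolated extensions $a$ with $(a,Ha)\in R$. By the rank bound, each value has conditional probability at most $2^{-(m-2k-2)}$. Summing over the traces,

$$\mathrm{iso}(L)\le s^{4k^2}\,2^{2k+2-\gamma m}.$$

By Lemma 3, the reduction size $S$ satisfies $S^{4k^2}\ge2^{\gamma m-2k-2}$. The theorem follows because $2k+2\le4k^2$. ∎

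### 5.3 One universal variable suffices

When $|U|=1$, every guessing probability is at least $1/2$, so Theorem 5 is useless. We turn to decision lists instead.

A *decision list* for $f$ is a sequence $(g_1,c_1),\dots,(g_p,c_p)$ of queries and bits such that every input $a$ satisfies some query, and $f(a)=c_i$ for the first $g_i$ that it satisfies. Its size is the total size of the queries.

Let $n$ be even and large. A *bisection* is a partition $(Y,Z)$ of $n$ variables into equal halves. A function $f$ of these variables is *Ramsey* if, for every bisection, its matrix has no constant $2n\times2n$ submatrix. A partition $(A,B)$ is *$\Delta$-skewed* with respect to $(Y,Z)$ if $\big||A\cap Y|-|A\cap Z|\big|\ge\Delta$.

**Lemma 9.** *Let $f$ be Ramsey and let $(Y,Z)$ be a bisection. Suppose each query of a decision list for $f$ is a rectangle over its own $\Delta$-skewed partition. Then the list has at least $2^\Delta/(2n)$ queries.*

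*Proof.* We go through the list and maintain sets $\mathcal R\subseteq\{0,1\}^Y$ of rows and $\mathcal C\subseteq\{0,1\}^Z$ of columns such that no earlier query meets $\mathcal R\times\mathcal C$. Initially they contain all rows and all columns.

Let the next query be the $(A,B)$-rectangle $R$. Then $f$ is constant on $M=R\cap(\mathcal R\times\mathcal C)$. View $M$ as the edge set of a bipartite graph between rows and columns. We claim that every matching in $M$ has fewer than $2n\cdot2^{n/2-\Delta}$ edges.

Since $|Y|=|Z|$, we may swap $A$ and $B$ if necessary and assume $|A\cap Y|-|A\cap Z|\ge\Delta$. Then $K=(A\cap Z)\cup(B\cap Y)$ has at most $n/2-\Delta$ elements. A matching that violates the claim therefore contains $2n$ edges $a^1,\dots,a^{2n}$ that agree on $K$.

For any $i$ and $j$, the point $(a^i|_Y,a^j|_Z)$ agrees with $a^i$ on $A$ and with $a^j$ on $B$. So it lies in $R$. It also lies in $\mathcal R\times\mathcal C$, and hence in $M$. These points form a constant $2n\times2n$ submatrix of $f$, a contradiction.

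Now delete all endpoints of a maximal matching in $M$. Afterwards $R$ no longer meets $\mathcal R\times\mathcal C$, and we have lost fewer than $2n\cdot2^{n/2-\Delta}$ rows and equally many columns. At the end of the list, $\mathcal R\times\mathcal C$ is empty. So all $2^{n/2}$ rows or all $2^{n/2}$ columns have been deleted. ∎

**Lemma 10.** *Let $\Delta=\lfloor n^{1/3}/10\rfloor$. For any family of at most $2^\Delta$ vtrees on the $n$ variables, there is a bisection with respect to which every vtree in the family has a node inducing a $\Delta$-skewed partition.*

*Proof.* Let $h=16\Delta^2$. We first find in each vtree at least $n/(6h)$ pairwise disjoint *blocks* of at least $h$ variables. Each block will be the variable set of a node, or the difference of the sets of two nested nodes.

Call a node *big* if at least $h$ variables lie below it. Let $\ell$ be the number of minimal big nodes. Their sets are disjoint and have fewer than $2h$ elements each. If $\ell\ge n/(6h)$, we take these sets as blocks.

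Otherwise consider the big nodes with exactly one big child. They form at most $2\ell$ vertical paths. Each of them *contributes* the fewer than $h$ variables below its other child, and together they contribute at least $n-2h\ell$ variables. Cut each path greedily into stretches that contribute between $h$ and $2h$ variables, leaving fewer than $h$ variables per path unused. The variables contributed by a stretch form a block. There are at least $(n-4h\ell)/(2h)\ge n/(6h)$ stretches.

Now give the variables independent uniform signs $\pm1$. The sum $\Sigma$ over a block of size $h'\ge h$ has $\mathbb E\,\Sigma^2=h'$ and $\mathbb E\,\Sigma^4\le3h'^2$. By the Paley–Zygmund inequality, $|\Sigma|\ge\sqrt{h'}/2\ge2\Delta$ with probability at least $3/16$. In that case one of the at most two nodes defining the block has a sum of absolute value at least $\Delta$.

The blocks of a vtree are independent. So a given vtree has no such node with probability at most

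$$(13/16)^{n/(96\Delta^2)}\le2^{-n/(400\Delta^2)}\le2^{-2.5\Delta}.$$

Some vtree of the family fails with probability at most $2^{-1.5\Delta}$. The signs define a bisection with probability at least $1/(n+1)$, which is larger for large $n$. ∎

**Theorem 11.** *Every decision list for a Ramsey function whose queries are SDNNFs over arbitrary vtrees has size $2^{\Omega(n^{1/3})}$. In particular, this holds for OBDDs in arbitrary orders.*

*Proof.* Let the list have size $S$, and let $\Delta$ be as in Lemma 10. If there are more than $2^\Delta$ queries, we are done. Otherwise apply Lemma 10 to their vtrees. By Lemma 1(2), a query of size $s$ is a union of $O(s)$ rectangles over a $\Delta$-skewed partition. Replace each query by its rectangles, keeping the output bit. The new list has $O(S)$ queries, so Lemma 9 gives $S=\Omega(2^\Delta/n)$. ∎

To obtain an explicit function, we draw Ramsey functions from a small sample space, as in [Nao92], and make the seed part of the input. Identify $\{0,1\}^n$ with $\mathbb F_{2^n}$. Let $E_n(\pi,a)$ be the first bit of $\pi(a)$, where $\pi$ is a polynomial of degree less than $4n^2$ given by its coefficients. By Horner's rule, $E_n$ has circuits of size $O(n^4)$.

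**Lemma 12.** *For some $\pi$, the function $E_n(\pi,\cdot)$ is Ramsey.*

*Proof.* For random $\pi$, the values at any $4n^2$ distinct points are independent and uniform. A given $2n\times2n$ submatrix is therefore constant with probability $2^{1-4n^2}$. There are at most $2^n\cdot2^{2n^2}$ choices of a bisection and a submatrix, so the union bound applies. ∎

**Theorem 13.** *There are explicit false QBFs of size $O(n^4)$ with one universal variable such that every refutation whose premises are OBDDs or SDDs, over arbitrary and varying orders and vtrees, has reduction size $2^{\Omega(n^{1/3})}$.*

*Proof.* Take a QBF encoding $E_n$, and fix $\pi$ as in Lemma 12. List the premises in the order of their first use in a reduction. For each premise $L$ and each $c\in\{0,1\}$, append the query $\neg L(\pi,\cdot,c)$ with output $c$.

By Lemma 3, this is a decision list for $E_n(\pi,\cdot)$. Its queries are SDNNFs, and their total size is linear in the reduction size. Now apply Theorem 11. ∎

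## 6 Separations

Both upper bounds in this section use the same derivation. Suppose that $\varphi$ contains $\bigvee_jt_j$ and, for each $j$, clauses expressing $t_j\to(C\lor u_j\ne f_j)$, where $C$ and $f_j$ depend only on $X$.

Starting from $\bigvee_jt_j$, conjoin the clauses for one index $j$ and project $t_j$. Repeating this gives the lines

$$C\lor\bigvee_{j\in J}(u_j\ne f_j)\lor\bigvee_{j\notin J}t_j$$

for growing nonempty sets $J$. Once no $t_j$ is left, reduce the innermost $u_j$ to $0$ and to $1$, and conjoin the two results. This removes the disjunct $u_j\ne f_j$. After all indices have been treated, we have derived $C$.

### 6.1 Uniform refutations do not simulate reordering

We adapt shifted equality, which was used for propositional OBDD proofs in [IKRS20]. Let $n\ge2$ be a power of two. The block $X$ consists of $x_0,\dots,x_{n-1}$ and $\log n$ bits encoding a number $z$. The matrix consists of $\bigvee_jt_j$ and the clauses for

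$$t_j\to(z\ne s\ \lor\ u_j\ne x_{j+s})\qquad(0\le j,s<n),$$

with indices modulo $n$. This QBF encodes $F(z,x)_j=x_{j+z}$.

**Theorem 14.** *These QBFs have* $\mathrm{OBDD}(\land,\exists,r,\forall)$*-refutations of size $O(n^3)$, but every uniform d-SDNNF refutation has reduction size $\Omega(2^{n/6})$.*

*Proof.* For each $s$, use the order that begins with $z$ and continues with $x_{j+s},u_j,t_j$ for $j=0,\dots,n-1$. The derivation above yields the clause $z\ne s$ in $O(n)$ lines of size $O(n)$. Bring these $n$ clauses into a common order and conjoin them.

For the lower bound, choose a node of the common vtree whose partition is $\{x_0,\dots,x_{n-1}\}$-balanced. Let $A$ be a side containing at least $n/2$ of the $u_j$, and let $B$ be the other side. There are at least $n^2/6$ pairs $(u_j,x_i)\in A\times B$. So for some $s$, at least $n/6$ of them satisfy $i=j+s$. Let $\mu$ fix $z=s$ and choose $x$ uniformly. Then $\mathrm{guess}(A)\le2^{-n/6}$, and Theorem 5(2) applies. ∎

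### 6.2 OBDDs with reordering do not simulate SDDs

We need two known results.

- A CNF with $N$ variables and primal treewidth $w$ has a vtree over which each of its sub-CNFs has an SDD of size $O(N2^w)$. This is Darwiche's construction [Dar11], in the form given in [BM26, Section 5.1].
- For every $k\ge50$ there are infinitely many graphs of degree at most $5$ and treewidth at most $k$ whose matching width is $\Omega(k\log n)$, with a constant independent of $k$ [Rzg16]. Cutwidth is at least matching width.

**Theorem 15.** *For these graphs, $\Phi_G$ has* $\mathrm{SDD}(\land,\exists,\forall)$*-refutations of size $2^{O(k)}n^{O(1)}$. Every OBDD refutation of $\Phi_G$, with any number of orders, has reduction size $n^{\Omega(k)}$.*

*Proof.* Let $\psi$ consist of all clauses over the sets $\{x_v,x_w,u_e,t_e\}$, for $e=\{v,w\}\in E$. Its treewidth is at most $k$. Run the derivation above with $C=0$. Each line is a sub-CNF of $\psi$, the negation of one, or a conjunction of two such functions. SDDs over one vtree allow negation and conjunction with polynomial overhead [Dar11], which gives the upper bound.

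For the lower bound, every order of $X\cup U$ has a cut that separates the endpoints of at least $\mathrm{cw}(G)$ edges. Lemma 6 and Theorem 5(2) give reduction size $\Omega(2^{\mathrm{cw}(G)/10})=n^{\Omega(k)}$. ∎

As $k$ is arbitrary, no polynomial simulation exists.

## 7 Conclusion

Reordering makes symbolic QBF proofs exponentially stronger, but they still admit exponential lower bounds, even with a single universal variable. Our arguments depend on the quantifier prefix and say nothing about propositional OBDD proofs.

Two questions remain. First, Theorem 11 chooses a suitable cut in each order. It does not cover rectangle decision lists whose balanced partitions are prescribed arbitrarily, and so Theorem 13 is open for FBDDs.

Second, we do not know whether Theorem 7 extends to unstructured deterministic DNNFs. Determinism cannot simply be dropped from it: in the refutation of $\Phi_G$ from Section 6, every line has a DNF of linear size.

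## A Missing proofs

**Proof of Lemma 1(1).** Let $V$ be the set of variables of $f$, and let $\mathrm{var}(g)$ be the set of variables below a gate $g$. A *certificate* is a tree obtained by starting at the output and following both inputs of each $\land$-gate and one input of each $\lor$-gate. An assignment satisfies $f$ exactly if it satisfies all leaves of some certificate.

Walk down a certificate, at each $\land$-gate entering an input with the larger number of variables from $X$. Stop at the first gate $g$ with $|\mathrm{var}(g)\cap X|\le2|X|/3$. Such a gate exists because $|X|\ge2$. Let $p$ be the preceding gate, if there is one. We choose a set $A$, depending only on $p$ and $g$, such that $(A,V\setminus A)$ is $X$-balanced.

- If $p$ is an $\land$-gate, then $\mathrm{var}(g)$ contains more than $|X|/3$ variables of $X$, and we take $A=\mathrm{var}(g)$.
- If $p$ is an $\lor$-gate, we extend $\mathrm{var}(g)$ to a suitable $A\subseteq\mathrm{var}(p)$.
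- If $g$ is the output, we extend $\mathrm{var}(g)$ to a suitable $A\subseteq V$.

Consider any certificate that uses the wire from $p$ to $g$, or any certificate at all if $g$ is the output. Its leaves below $g$ mention only variables of $A$. Since the inputs of $\land$-gates share no variables, its other leaves mention no variable of $A$. The part below $g$ can be exchanged for any other certificate of $g$.

Hence the assignments that satisfy some such certificate form an $(A,V\setminus A)$-rectangle contained in $f$. These rectangles cover $f$. There is at most one for each of the at most $2s$ wires, and one for the output. ∎
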